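\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{myclaim}{Claim}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newenvironment{proofofclaim}[1][Proof]{\noindent\textbf{#1.} }{\ \ensuremath{\square}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\problembox}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\[1mm]\textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

\begin{document}

\title{Mim-Width and Recognition Problems\\ on Tolerance and Multitolerance Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tolerance graphs, and more generally multitolerance graphs, describe systems of intervals in which only a sufficiently large overlap causes a conflict. If all tolerances are bounded, one obtains trapezoid graphs, which have mim-width at most two and can be recognized in quadratic time. Two basic questions about unbounded tolerances have stayed open. The first, asked by Vatshelle in 2012, is whether tolerance graphs have bounded mim-width. The second is how hard it is to recognize multitolerance graphs. In this article we settle both questions by means of the shadow representation, which Giannopoulou and Mertzios devised for domination problems. We prove that chordal tolerance graphs on $n$ vertices can have mim-width $\Omega(n)$. This is optimal up to a constant factor, and no non-constant lower bound was known for tolerance graphs. We then prove that recognizing multitolerance graphs is complete for the existential theory of the reals, even on split graphs. Moreover, $2^{\Theta(n)}$ bits are sometimes necessary and always sufficient to write down a multitolerance representation, whereas polynomially many bits suffice for tolerance graphs.

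\medskip
\noindent\textbf{Keywords:} Tolerance graph, multitolerance graph, shadow representation, mim-width, monotone expander, recognition, $\ER$-complete.

\medskip
\noindent\textbf{AMS subject classification.} Primary 05C62; Secondary 68Q17, 68R10.
\end{abstract}

\section{Introduction}

A \emph{tolerance representation} of a graph $G=(V,E)$ gives every vertex $v$ a closed interval $I_v$ and a tolerance $t_v>0$, so that two distinct vertices $u,v$ are adjacent exactly when $|I_u\cap I_v|\geq\min\{t_u,t_v\}$. Graphs with such a representation are the \emph{tolerance graphs}. A vertex $v$ is \emph{bounded} if $t_v\leq |I_v|$, and \emph{unbounded} otherwise. Golumbic and Monma~\cite{GM82} introduced these graphs in 1982. They contain all interval and permutation graphs, and they arise in scheduling and in the comparison of biological sequences; see the monograph~\cite{GT04}.

\emph{Multitolerance graphs}~\cite{Parra98,Mertzios14} let the tolerance vary linearly along an interval. Again every vertex $v$ has an interval $I_v=[l,r]$. A \emph{bounded} vertex also has two \emph{tolerant points} $l_t,r_t\in I_v$, and its \emph{tolerance-intervals} are
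\[
[(1-\lambda)l+\lambda r_t,\ (1-\lambda)l_t+\lambda r],\qquad 0\leq\lambda\leq 1 .
\]
The only tolerance-interval of an \emph{unbounded} vertex is $\R$. These data form a \emph{multitolerance representation} of $G$ if two distinct vertices are adjacent exactly when the interval of one of them contains a tolerance-interval of the other. The graphs that can be represented without unbounded vertices are precisely the trapezoid graphs~\cite{Parra98,Mertzios14}.

Many optimization problems are easy on trapezoid graphs, and mim-width gives a common reason. Belmonte and Vatshelle~\cite{BV13} proved that interval and permutation graphs have mim-width at most one, and trapezoid graphs at most two. Given a decomposition of bounded mim-width, all locally checkable vertex subset and partitioning problems can be solved in polynomial time~\cite{BV13,BTV13}. Vatshelle~\cite[Open Question~9]{Vatshelle12} asked whether strongly chordal graphs and tolerance graphs have bounded mim-width as well. Mengel~\cite{Mengel18} gave a negative answer for strongly chordal graphs and posed the case of tolerance graphs again, as did Galby, Munaro, and Ries~\cite{GMR20}. A positive answer was conceivable, since coloring, clique, independent set~\cite{MSZ09}, and dominating set~\cite{GM16} are all polynomially solvable on tolerance graphs with a given representation.

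The algorithms in~\cite{MSZ09,Mertzios14,GM16} expect a representation as input, which leads to the recognition problem. Trapezoid graphs can be recognized in $O(n^2)$ time~\cite{MS94}. Tolerance graphs have representations of polynomial size~\cite{HS04}, and recognizing them is \textsf{NP}-complete~\cite{MSZ11}. The reduction of~\cite{MSZ11} outputs only trapezoid graphs, so it says nothing about multitolerance graphs. To our knowledge, neither \textsf{NP}-hardness nor membership in \textsf{NP} has been shown for their recognition since the class appeared in~\cite{Parra98}.

\paragraph{Our contribution.}
We resolve both problems. Our tool is the \emph{shadow representation} of Giannopoulou and Mertzios~\cite{GM16}. It draws unbounded vertices as points and bounded vertices as line segments, and it turns adjacency into containment in the ``shadow'' of a segment. In~\cite{GM16} this was used to treat domination as a geometric covering problem. We use it to find two other geometric structures inside these graphs.

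The first structure is the incidence between points and three-sided rectangles, which shadows of parallel segments can imitate. Through it we embed subdivided monotone expanders~\cite{BY13,DSW16} into tolerance graphs. This gives chordal tolerance graphs of mim-width $\Omega(n)$ (Theorem~\ref{mim-thm}), and so it answers the remaining half of Vatshelle's question in the negative. Since mim-width never exceeds $n$, the bound is optimal up to a constant factor. For split graphs the two classes differ: split tolerance graphs have mim-width at most two, while split multitolerance graphs can have mim-width $\Omega(n)$ (Theorem~\ref{split-thm}).

The second structure is the incidence between points and half-planes. A shadow is bounded by a slanted segment and two rays, and a representation is free to exploit the rays. We show that, among six suitably connected copies of an instance, there is always one in which the rays play no role. It follows that recognizing multitolerance graphs is $\ER$-complete, even on split graphs (Theorem~\ref{rec-thm}). Thus the problem is \textsf{NP}-hard, and it is not in \textsf{NP} unless $\mathsf{NP}=\ER$. The same reduction shows that the integers needed to represent $n$-vertex multitolerance graphs have size $2^{2^{\Theta(n)}}$ in the worst case (Theorem~\ref{size-thm}).

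\paragraph{Organization of the paper.}
Section~\ref{shadow-sec} presents the shadow representation in the form that we need. Section~\ref{mim-sec} contains the results on mim-width. In Section~\ref{rec-sec} we prove that recognition is $\ER$-complete, and in Section~\ref{size-sec} we determine the size of representations. Section~\ref{concl-sec} lists some further questions.

\paragraph{Notation.}
Graphs are finite, simple, and undirected, and $[n]=\{1,\ldots,n\}$. For a vertex set $S$, $N(S)$ is the set of vertices with a neighbor in $S$. A graph is \emph{chordal} if it has no induced cycle of length at least four, and \emph{split} if its vertex set is the union of a clique and an independent set. The coordinates of $z\in\R^2$ are $x(z)$ and $y(z)$. We write $z\leq z'$ if $x(z)\leq x(z')$ and $y(z)\leq y(z')$. The class $\ER$ consists of the problems that reduce in polynomial time to the satisfiability over $\R$ of a Boolean combination of polynomial inequalities with integer coefficients. It contains \textsf{NP}; see~\cite{Matousek14}.

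\section{The shadow representation\label{shadow-sec}}

The following definition is that of~\cite{GM16} after the change of coordinates $(x,y)\mapsto(-x,x-y)$, which makes the two rays of a shadow parallel to the axes. The lemmas of this section are versions of facts from~\cite{GM16}. We derive them directly from the intervals, because we need to translate in both directions and to keep track of the numbers involved.

\begin{definition}[shadow representation]
A \emph{shadow representation} of a graph $G=(V,E)$ consists of a partition of $V$ into a set $V_B$ of \emph{bounded} and a set $V_U$ of \emph{unbounded} vertices, and of the following objects.
\begin{itemize}
\item Every $v\in V_U$ has a point $p_v\in\R^2$.
\item Every $v\in V_B$ has four numbers $a_v\leq b_v$ and $c_v\leq d_v$. They define the point $p_v=(b_v,d_v)$, the possibly trivial segment $L_v$ from $(a_v,d_v)$ to $(b_v,c_v)$, and the \emph{shadow}
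\[
S_v=\{z\in\R^2: z\geq z' \text{ for some } z'\in L_v\}.
\]
\end{itemize}
For distinct $u,v\in V$ we require that $uv\in E$ if and only if $v\in V_B$ and $p_u\in S_v$, or $u\in V_B$ and $p_v\in S_u$.
\end{definition}

In particular, $V_U$ is an independent set.

\begin{lemma}\label{equiv-lem}
A graph is a multitolerance graph if and only if it has a shadow representation. It is a tolerance graph if and only if it has a shadow representation in which every $L_v$ lies on a line of slope $-1$.
\end{lemma}

\begin{proof}
Identify an interval $[l,r]$ with the point $(-l,r)$. Inclusion of intervals then becomes the order $\leq$. Given a multitolerance representation, let $p_v$ be the point of $I_v$. For a bounded vertex $v$ with $I_v=[l,r]$ and tolerant points $l_t,r_t$, put
\begin{equation}\label{dictionary-eq}
a_v=-r_t,\qquad b_v=-l,\qquad c_v=l_t,\qquad d_v=r .
\end{equation}
The tolerance-intervals of $v$ are exactly the points of $L_v$. Hence $I_u$ contains one of them if and only if $p_u\in S_v$, and we have a shadow representation. Conversely, translate a shadow representation so that all coordinates are positive. Then every $p_v$ is the point of an interval $I_v$, and Eq.~(\ref{dictionary-eq}) defines tolerant points in $I_v$. This gives a multitolerance representation of the same graph.

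Now consider intervals $I_v$ with tolerances $t_v>0$. If $t_v\leq|I_v|$, then the subintervals of $I_v$ of length $t_v$ form a segment $L_v$ on the line $x+y=t_v$, and $|I_u\cap I_v|\geq t_v$ holds if and only if $p_u\in S_v$. If $t_v>|I_v|$, then $|I_u\cap I_v|\geq t_v$ never holds. So a tolerance representation gives a shadow representation of the stated form. For the converse, translate as before. Put $t_v=a_v+d_v$ for $v\in V_B$, and choose any $t_v>|I_v|$ for $v\in V_U$.
\end{proof}

For $v\in V_B$ we define the affine function
\[
\varphi_v(x,y)=(d_v-c_v)(x-a_v)+(b_v-a_v)(y-d_v).
\]
It vanishes on $L_v$, and its coefficients of $x$ and $y$ are non-negative.

\begin{lemma}\label{three-lem}
Let $v\in V_B$. A point $(x,y)$ lies in $S_v$ if and only if $x\geq a_v$, $y\geq c_v$, and $\varphi_v(x,y)\geq0$. If $L_v$ lies on the line $x+y=t$, then the third condition can be replaced by $x+y\geq t$.
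\end{lemma}

\begin{proof}
The three conditions hold on $L_v$ and are preserved when $x$ or $y$ increases, so they hold on $S_v$. Conversely, assume that they hold. If $x\geq b_v$, then $(x,y)\geq(b_v,c_v)\in L_v$. Otherwise $a_v\leq x<b_v$, and $L_v$ contains a point $(x,y')$. Then $0\leq\varphi_v(x,y)=(b_v-a_v)(y-y')$, and so $(x,y)\geq(x,y')$.

If $L_v$ lies on $x+y=t$, then $\varphi_v(x,y)=(b_v-a_v)(x+y-t)$. This proves the last statement when $a_v<b_v$. When $a_v=b_v$, the first two conditions already imply $x+y\geq a_v+c_v=t$.
\end{proof}

For $u,v\in V_B$ we write $u\prec v$ if $b_u<a_v$ and $c_u>d_v$. This relation is a strict partial order.

\begin{lemma}\label{order-lem}
Two distinct vertices $u,v\in V_B$ are non-adjacent if and only if $u\prec v$ or $v\prec u$.
\end{lemma}

\begin{proof}
If $u\prec v$, then $p_u\notin S_v$ since $b_u<a_v$, and $p_v\notin S_u$ since $d_v<c_u$. Now assume that neither $u\prec v$ nor $v\prec u$ holds. If $[a_u,b_u]$ meets $[a_v,b_v]$, then there are $z\in L_u$ and $z'\in L_v$ on a common vertical line, say with $z\leq z'$. As $z'\leq p_v$, we get $p_v\in S_u$. Otherwise we may assume $b_u<a_v$. Then $c_u\leq d_v$, so $(b_u,c_u)\leq p_v$, and again $p_v\in S_u$.
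\end{proof}

\section{Tolerance graphs can have mim-width $\Omega(n)$\label{mim-sec}}

In this section we answer Vatshelle's question. We first recall the definition of mim-width and the theorem on expanders that we use.

\subsection{Notation and terminology}

Let $G=(V,E)$ be a graph, $U\subseteq V$, and $\overline U=V\setminus U$. An \emph{induced matching across} $U$ is a set of edges $u_1v_1,\ldots,u_kv_k$ with $u_i\in U$ and $v_i\in\overline U$, such that $u_iv_j\notin E$ whenever $i\neq j$. Edges inside $U$ or inside $\overline U$ are disregarded. A \emph{branch decomposition} of $G$ is a tree of maximum degree at most three whose leaves are the vertices of $G$. Deleting an edge of the tree splits the leaves into two sets $U$ and $\overline U$, which form a \emph{cut} of the decomposition. The \emph{mim-width} of $G$ is the least $k$ for which some branch decomposition has no induced matching with more than $k$ edges across any of its cuts~\cite{Vatshelle12}.

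Let $H$ be a bipartite graph with ordered color classes $A=\{v_1,\ldots,v_n\}$ and $B=\{w_1,\ldots,w_n\}$. We write the edge $v_iw_j$ as $(i,j)$. A set of edges is a \emph{monotone matching} if $(i-i')(j-j')>0$ for any two of its edges $(i,j)$ and $(i',j')$. The graph $H$ is \emph{$d$-monotone} if its edge set is a union of $d$ monotone matchings. It is an \emph{$\varepsilon$-expander} if $|N(S)|\geq(1+\varepsilon)|S|$ for all $S\subseteq A$ with $|S|\leq n/2$. Bourgain and Yehudayoff~\cite{BY13} constructed $O(1)$-monotone expanders, and Dujmovi\'c, Sidiropoulos, and Wood reduced the constant to three.

\begin{theorem}[\cite{BY13,DSW16}]\label{expander-thm}
For some $\varepsilon>0$ there is an infinite family of $3$-monotone bipartite $\varepsilon$-expanders.
\end{theorem}

\subsection{The lower bound}

A \emph{three-sided rectangle} is a set $[\alpha,\beta]\times[\gamma,\infty)$ with $\alpha\leq\beta$. We call $[\alpha,\beta]$ its \emph{base}. The next lemma shows that shadows can simulate these sets.

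\begin{lemma}\label{rect-lem}
Let $\mathcal P$ be a finite set of integer points $(\xi,\eta)$ with $0\leq\eta\leq n$. Let $\mathcal R$ be a finite set of three-sided rectangles with integers $\alpha,\beta,\gamma$ and $0\leq\gamma\leq n$. Define a graph on $\mathcal P\cup\mathcal R$ by joining every point to the rectangles that contain it, and by joining two rectangles if their bases intersect. This graph is a chordal tolerance graph.
\end{lemma}

\begin{proof}
Let $K=n+1$. We represent $(\xi,\eta)\in\mathcal P$ by an unbounded vertex with the point $(K\xi,\ \eta-K\xi)$. We represent $[\alpha,\beta]\times[\gamma,\infty)\in\mathcal R$ by a bounded vertex $v$ with
\begin{equation}\label{rect-eq}
a_v=K\alpha,\qquad b_v=K\beta+\gamma,\qquad c_v=-K\beta,\qquad d_v=\gamma-K\alpha .
\end{equation}
The segment $L_v$ lies on the line $x+y=\gamma$. By Lemma~\ref{three-lem}, the point $(K\xi,\ \eta-K\xi)$ lies in $S_v$ if and only if $\xi\geq\alpha$, $K(\xi-\beta)\leq\eta$, and $\eta\geq\gamma$. Since $0\leq\eta<K$, the second condition is equivalent to $\xi\leq\beta$. So points and rectangles have the required adjacencies.

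Let $v'$ be another rectangle, with parameters $\alpha',\beta',\gamma'$. Then $v\prec v'$ means that $K(\alpha'-\beta)>\max\{\gamma,\gamma'\}$, which is equivalent to $\beta<\alpha'$. By Lemma~\ref{order-lem}, two rectangles are adjacent exactly when their bases intersect. Hence the graph is a tolerance graph by Lemma~\ref{equiv-lem}.

The neighbors of a point form a clique, so no induced cycle of length at least four passes through a point. The rectangles induce an interval graph. Therefore the graph is chordal.
\end{proof}

Let $H$ be a bipartite graph with ordered color classes $A$ and $B$ as above. We let $T(H)$ be the graph of Lemma~\ref{rect-lem} for the following objects:
\begin{itemize}
\item for every $i\in[n]$, the rectangle $v_i=[i,i]\times[0,\infty)$,
\item for every $j\in[n]$, the point $w_j=(-j,j)$,
\item for every edge $e=(i,j)$ of $H$, the point $\sigma_e=(i,j)$ and the rectangle $\rho_e=[-j,i]\times[j,\infty)$.
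\end{itemize}
Let $e=(i,j)$ and $e'=(i',j')$ be edges of $H$. Comparing coordinates gives
\begin{equation}\label{incidence-eq}
\sigma_{e'}\in v_i\iff i'=i,\qquad
\sigma_{e'}\in\rho_e\iff i'\leq i\text{ and }j'\geq j,\qquad
w_{j'}\in\rho_e\iff j'=j .
\end{equation}
In particular, every edge $e=(i,j)$ of $H$ corresponds to a path $P_e=(v_i,\sigma_e,\rho_e,w_j)$ in $T(H)$.

The graph $T(H)$ has many other edges. The next lemma shows that they do no harm when $H$ is $d$-monotone. The device of ignoring the edges within each of two vertex classes, at the price of a factor two, is due to Mengel~\cite{Mengel18}.

\begin{lemma}\label{matching-lem}
Let $H$ be $d$-monotone and let $U$ be a set of vertices of $T(H)$. Suppose that $k$ edges of $H$ have exactly one end in $U$. Then $T(H)$ has an induced matching across $U$ with at least $k/(6d)$ edges.
\end{lemma}

\begin{proof}
Partition $E(H)$ into $d$ monotone matchings. For each of the $k$ edges $e$, choose an edge of $P_e$ with exactly one end in $U$. The chosen edge joins a point to a rectangle, and different edges $e$ give different chosen edges. We classify the chosen edges by three criteria: the matching that contains $e$, the position of the chosen edge on $P_e$, and whether it is the point or the rectangle that lies in $U$. There are $6d$ classes, so some class has at least $k/(6d)$ edges.

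In this class all points lie on one side of the cut and all rectangles on the other. Consider two of its edges, coming from $e=(i,j)$ and $e'=(i',j')$. Since $(i-i')(j-j')>0$, all three conditions in Eq.~(\ref{incidence-eq}) fail, and they also fail with $e$ and $e'$ exchanged. So the point of neither edge is adjacent to the rectangle of the other. Hence the class is an induced matching across $U$.
\end{proof}

We are now ready to prove the first main result. Expanders were used earlier for linear lower bounds on mim-width in other classes~\cite{BCM15,Mengel18}. Here they have to be monotone because of the middle condition in Eq.~(\ref{incidence-eq}).

\begin{theorem}\label{mim-thm}
There are a constant $c>0$ and an infinite family of chordal tolerance graphs $G$ that have mim-width at least $c\,|V(G)|$.
\end{theorem}

\begin{proof}
Take a graph from Theorem~\ref{expander-thm} with $n\geq2$ vertices in each color class, and add those edges $(i,i)$, $i\in[n]$, that are missing. The result is a $4$-monotone $\varepsilon$-expander $H$. By Lemma~\ref{rect-lem}, $G=T(H)$ is a chordal tolerance graph. It has $2n+2|E(H)|\leq10n$ vertices.

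Fix a branch decomposition of $G$. Some cut has at least $n/3$ vertices of $A$ on each side. Indeed, otherwise direct every edge of the tree towards the side with more than $2n/3$ vertices of $A$. The tree has a sink, which is not a leaf since $n\geq2$. Each of the at most three branches at the sink contains fewer than $n/3$ vertices of $A$, a contradiction.

Let $U$ be a side of this cut for which $S=A\cap U$ satisfies $n/3\leq|S|\leq n/2$. In $H$, the set $S$ has at least $(1+\varepsilon)|S|$ neighbors. Hence at least $\varepsilon|S|$ of these neighbors $w_j$ satisfy $v_j\notin S$. Every such $w_j$ is adjacent in $H$ to a vertex of $S\subseteq U$ and to the vertex $v_j\in\overline U$. So one of the edges of $H$ at $w_j$ has exactly one end in $U$. This gives at least $\varepsilon n/3$ different edges of $H$ with exactly one end in $U$. By Lemma~\ref{matching-lem}, $G$ has an induced matching across $U$ with at least $\varepsilon n/72$ edges. Thus we can take $c=\varepsilon/720$.
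\end{proof}

An induced matching with $k$ edges across a cut gives a $k\times k$ identity submatrix in the adjacency matrix of the cut. So the mim-width is a lower bound for both rank-width and boolean-width. In particular, the logarithmic bound on the boolean-width of trapezoid graphs~\cite{BV13} does not extend to tolerance graphs.

\begin{corollary}
There is an infinite family of chordal tolerance graphs whose boolean-width and rank-width are linear in the number of vertices.
\end{corollary}

\subsection{Split graphs}

The word ``chordal'' in Theorem~\ref{mim-thm} cannot be replaced by ``split'', unless we pass to multitolerance graphs.

\begin{theorem}\label{split-thm}
Every split tolerance graph has mim-width at most two. On the other hand, there is an infinite family of split multitolerance graphs $G$ with mim-width at least $c\,|V(G)|$, where $c>0$ is a constant.
\end{theorem}

\begin{proof}
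We begin with the second statement. In the representation of $T(H)$ given by Eq.~(\ref{rect-eq}), the segment of $v_i$ is the single point $(Ki,-Ki)$. Increase $d_{v_i}$ to $0$ for every $i$. This changes no shadow, so it changes no adjacency between a bounded and an unbounded vertex. Now $c_v<0\leq d_v$ for all bounded vertices $v$. By Lemma~\ref{order-lem} they form a clique, and so the new multitolerance graph is split. The proof of Lemma~\ref{matching-lem} uses only adjacencies between bounded and unbounded vertices. Hence the lower bound of Theorem~\ref{mim-thm} still holds.

For the first statement, take a tolerance representation of a split graph $G=(V,E)$ and the corresponding shadow representation from the proof of Lemma~\ref{equiv-lem}. Sort the vertices by non-decreasing $\min\{t_v,|I_v|\}$, placing bounded vertices first in case of ties.

Let $u$ precede $v$. If $u$ is unbounded, then $|I_u|<\min\{t_u,t_v\}$, and so $uv\notin E$. If $u$ is bounded, then
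\begin{equation}\label{key-eq}
t_u\leq t_v\qquad\text{and}\qquad t_u\leq|I_v|=x(p_v)+y(p_v).
\end{equation}
In this case Lemma~\ref{three-lem} shows that $uv\in E$ if and only if $p_v\geq(a_u,c_u)$.

The vertex order defines a branch decomposition, a caterpillar, in which every cut separates a single vertex or an initial part $U$ of the order. Suppose that $u_1v_1,u_2v_2,u_3v_3$ is an induced matching across an initial part $U$, with $u_i\in U$. Then all $u_i$ are bounded. Write $a_i,b_i,c_i,d_i,t_i$ for the parameters of $u_i$, and let $p_{v_i}=(x_i,y_i)$. We have $(x_i,y_i)\geq(a_j,c_j)$ if and only if $i=j$. So the points $(a_i,c_i)$ are pairwise incomparable, and we may assume that $a_1<a_2<a_3$ and $c_1>c_2>c_3$. It follows that
\[
x_1<a_2,\qquad x_2<a_3,\qquad y_2<c_1,\qquad y_3<c_2 .
\]

The intersection of $I_{v_1}=[-x_1,y_1]$ and $I_{v_3}=[-x_3,y_3]$ has length at most $\max\{0,x_1+y_3\}$. This is less than $t_2$, because $a_2+c_2\leq a_2+d_2=t_2$. By Eq.~(\ref{key-eq}) we get $v_1v_3\notin E$. Furthermore, Eq.~(\ref{key-eq}) gives $a_3+c_1>x_2+y_2\geq\max\{t_1,t_3\}$. Hence $b_1=t_1-c_1<a_3$ and $d_3=t_3-a_3<c_1$. That is, $u_1\prec u_3$, and so $u_1u_3\notin E$. Thus $u_1v_1$ and $u_3v_3$ are two disjoint edges with no edge between them. This is impossible in a split graph, where every edge has an end in the clique.
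\end{proof}

\section{Recognizing multitolerance graphs is $\ER$-complete\label{rec-sec}}

In this section we use segments of arbitrary slopes. Such segments also underlie the \textsf{APX}-hardness proof of~\cite{GM16}, where it suffices to construct one representation. For the recognition problem we must control \emph{every} representation of the graph that we construct.

\subsection{Points and lines}

A \emph{simple arrangement of pseudolines} is a family $\pi_1,\ldots,\pi_m$ of graphs of continuous functions $\R\to\R$, such that any two meet in exactly one point, where they cross, and no three have a common point. They are numbered from bottom to top at the far left. The \emph{description} of the arrangement lists, for every $i$, the order in which the other pseudolines cross $\pi_i$ from left to right.

\problembox{Simple Stretchability}{The description of a simple arrangement of $m\geq3$ pseudolines.}{Is there a simple arrangement of non-vertical straight lines with this description?}

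\begin{theorem}[\cite{Mnev88,Shor91}; see also \cite{Matousek14}]\label{mnev-thm}
\textsc{Simple Stretchability} is $\ER$-complete.
\end{theorem}

\begin{definition}
An $m\times n$ matrix $M$ with entries in $\{0,1\}$ is \emph{realizable} if there are $m$ non-vertical lines and $n$ points such that the $j$th point lies strictly above the $i$th line if $M_{ij}=1$, and strictly below it if $M_{ij}=0$.
\end{definition}

The next lemma is a variant of known results on points and half-planes~\cite{TGS95,KM12}. We include the standard argument, since we need all half-planes to open upwards.

\begin{lemma}\label{matrix-lem}
It is $\ER$-hard to decide whether a given matrix is realizable.
\end{lemma}

\begin{proof}
Consider a simple arrangement $\pi_1,\ldots,\pi_m$. For distinct $i,j,k$, let $\chi(i,j;k)=1$ if the crossing of $\pi_i$ and $\pi_j$ lies above $\pi_k$, and $\chi(i,j;k)=0$ otherwise. We need two facts.

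(a) The description and $\chi$ determine each other. Indeed, $\pi_i$ starts above $\pi_k$ if and only if $i>k$, and it changes sides exactly once. So $\chi(i,j;k)$ tells us whether $\pi_i$ meets $\pi_j$ before or after $\pi_k$, and conversely.

(b) If $i<j<k$, then $\chi(i,j;k)=\chi(j,k;i)\neq\chi(i,k;j)$. Indeed, the three crossings occur either in the order $ij,ik,jk$ or in the order $jk,ik,ij$. So the three values of $\chi$ identify the pseudoline that lies between the other two at the far left.

We build a matrix $M$ with $m$ rows and with four columns for every pair $\{i,j\}$. These four columns have the entry $\chi(i,j;k)$ in every row $k\notin\{i,j\}$, and they show all four possible pairs of entries in the rows $i$ and $j$. If straight lines have the given description, then they realize $M$: take one point in each of the four quadrants at every crossing, close to the crossing.

Conversely, suppose that lines $g_1,\ldots,g_m$ realize $M$, and fix a pair $\{i,j\}$. Its four points show that $g_i$ and $g_j$ cross, and that each of their four open quadrants contains one of these points. So the crossing lies in the convex hull of the four points. For $k\notin\{i,j\}$, all four points lie strictly on the side of $g_k$ given by $\chi(i,j;k)$, and hence so does the crossing. Thus the lines form a simple arrangement with the same function $\chi$. By (b), for all $i<j<k$ the line $g_j$ lies between $g_i$ and $g_k$ at the far left. So their order there is $g_1,\ldots,g_m$ or its reverse. After a reflection in the $y$-axis, if necessary, it is the former. By (a), the lines then have the given description. The lemma follows from Theorem~\ref{mnev-thm}.
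\end{proof}

\subsection{The reduction}

Let $M$ be an $m\times n$ matrix with entries in $\{0,1\}$. We add a row with index $0$ that consists of zeros. This does not affect realizability, as we can add a horizontal line above all points.

\begin{definition}\label{GM-def}
The graph $G(M)$ has the vertices $v_i^s$ and $u_j^s$, where $0\leq i\leq m$, $j\in[n]$, and $s\in[6]$. The vertices $v_i^s$ form a clique and the vertices $u_j^s$ form an independent set. Furthermore, $v_i^s$ is adjacent to $u_j^t$ if and only if $s\neq t$ or $M_{ij}=1$. The vertices with upper index $s$ form the \emph{block} $s$.
\end{definition}

Thus $G(M)$ is a split graph with $6(m+n+1)$ vertices. The next two lemmas give the two directions of the reduction.

\begin{lemma}\label{complete-lem}
If $M$ is realizable, then $G(M)$ is a multitolerance graph.
\end{lemma}

\begin{proof}
Let the lines $y=\lambda_ix+\mu_i$, $0\leq i\leq m$, and the points $(x_j,y_j)$, $j\in[n]$, realize $M$. By scaling first the $x$-axis and then the $y$-axis, we may assume that $|x_j|,|y_j|,|\lambda_i|,|\mu_i|\leq1$. We place six flattened copies of this configuration along the parabola $y=x^2$. The vertex $u_j^t$ is unbounded and has the point
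\[
p_{u_j^t}=\Bigl(-t+\frac{x_j}{4},\ \ t^2-\frac{t\,x_j}{2}+\frac{y_j}{16}\Bigr).
\]
The vertex $v_i^s$ is bounded, and its segment is the graph over $[-7,0]$ of the function
\[
g_i^s(x)=-2sx-s^2+\frac{\lambda_i(x+s)}{4}+\frac{\mu_i}{16}.
\]
This function has negative slope, so the segment has the required form. All segments have $a_v=-7$ and $b_v=0$. Hence the bounded vertices form a clique by Lemma~\ref{order-lem}.

The point $(x,y)$ of $u_j^t$ satisfies $-7\leq x\leq0$. So it lies in the shadow of $v_i^s$ if and only if $y\geq g_i^s(x)$. Expanding gives
\[
y-g_i^s(x)=(s-t)^2+\frac{(s-t)(2x_j-\lambda_i)}{4}+\frac{y_j-\lambda_ix_j-\mu_i}{16}.
\]
For $s=t$ this is positive if $M_{ij}=1$ and negative if $M_{ij}=0$. For $s\neq t$ it is at least $|s-t|\,(|s-t|-\frac34)-\frac3{16}\geq\frac1{16}$. We have therefore constructed a shadow representation of $G(M)$, and Lemma~\ref{equiv-lem} applies.
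\end{proof}

\begin{lemma}\label{sound-lem}
Every shadow representation of $G(M)$ has a block $s$ in which all vertices $v_i^s$ are bounded, all vertices $u_j^s$ are unbounded, and for all $i$ and $j$
\begin{equation}\label{halfplane-eq}
M_{ij}=1\iff\varphi_{v_i^s}(p_{u_j^s})\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
We call a block $s$ \emph{regular} if all vertices $v_i^s$ are bounded and all vertices $u_j^s$ are unbounded.

\begin{myclaim}\label{regular-claim}
At least three blocks are regular.
\end{myclaim}

\begin{proofofclaim}[Proof of Claim~\ref{regular-claim}]
A clique contains at most one unbounded vertex. So there are five blocks $s$ in which all $v_i^s$ are bounded. Suppose that three of them contain a bounded vertex of the independent set, and choose such a vertex $u^s$ in each of the three blocks. Since row $0$ consists of zeros, $u^s$ is not adjacent to $v_0^s$. By Lemma~\ref{order-lem} we have $u^s\prec v_0^s$ or $v_0^s\prec u^s$. The same alternative holds for two of the three blocks, say $s$ and $t$.

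The vertices $u^s$ and $u^t$ are non-adjacent, so we may assume that $u^s\prec u^t$. The first alternative gives $u^s\prec u^t\prec v_0^t$. The second gives $v_0^s\prec u^s\prec u^t$. In both cases Lemma~\ref{order-lem} yields a non-edge between a clique vertex and a vertex of another block, contrary to Definition~\ref{GM-def}. So at most two of the five blocks are not regular.
\end{proofofclaim}

Let $W$ be the set of all vertices $u_j^t$ in regular blocks. Choose $w\in W$ with the smallest value $x(p_w)$, and $w'\in W$ with the smallest value $y(p_{w'})$. By Claim~\ref{regular-claim}, some regular block $s$ contains neither $w$ nor $w'$.

Let $v=v_i^s$ and $u=u_j^s$. The vertex $v$ is adjacent to $w$ and to $w'$, because they lie in other blocks. They are unbounded, so $p_w,p_{w'}\in S_v$. By Lemma~\ref{three-lem} and the choice of $w$ and $w'$,
\[
a_v\leq x(p_w)\leq x(p_u)\qquad\text{and}\qquad c_v\leq y(p_{w'})\leq y(p_u).
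\]
So $p_u$ satisfies the first two conditions of Lemma~\ref{three-lem}. Hence $u$ is adjacent to $v$ if and only if $\varphi_v(p_u)\geq0$, which is Eq.~(\ref{halfplane-eq}).
\end{proof}

\begin{theorem}\label{rec-thm}
It is $\ER$-complete to decide whether a given graph is a multitolerance graph. This remains true when the input is a split graph.
\end{theorem}

\begin{proof}
For membership in $\ER$, we use the variables $a_v,b_v,c_v,d_v$ for every vertex $v$, and a fifth variable whose sign states whether $v$ is bounded. We put $p_v=(b_v,d_v)$ for all vertices. By Lemma~\ref{three-lem}, the conditions for a shadow representation form a Boolean combination of $O(|V|^2)$ inequalities of degree at most two. By Lemma~\ref{equiv-lem}, it is satisfiable exactly for multitolerance graphs.

For hardness, by Lemma~\ref{matrix-lem} it suffices to show that $M$ is realizable if and only if the split graph $G(M)$ is a multitolerance graph. One direction is Lemma~\ref{complete-lem}. For the other, take a shadow representation of $G(M)$ and the block $s$ from Lemma~\ref{sound-lem}. For $\delta>0$ let
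\[
\psi_i(x,y)=\varphi_{v_i^s}(x,y)+\delta+\delta^2y .
\]
If $\delta$ is small enough, then by Eq.~(\ref{halfplane-eq}) the value $\psi_i(p_{u_j^s})$ is positive when $M_{ij}=1$ and negative when $M_{ij}=0$. The coefficient of $y$ in $\psi_i$ is positive. So $\psi_i=0$ is a non-vertical line, and $\psi_i$ is positive exactly above it. These lines and the points $p_{u_j^s}$ realize $M$.
\end{proof}

\section{The size of multitolerance representations\label{size-sec}}

Theorem~\ref{rec-thm} rules out representations of polynomial size unless $\mathsf{NP}=\ER$. In this section we determine their size without any assumption. Let $f(n)$ be the least integer such that every multitolerance graph on $n$ vertices has a multitolerance representation whose endpoints and tolerant points are integers of absolute value at most $f(n)$. The proof below shows in particular that $f(n)$ is finite. It follows the approach of McDiarmid and M\"uller~\cite{MM13} for disk and segment graphs, and it uses two known results.

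An arrangement of $m$ oriented lines \emph{realizes} a set $\Sigma\subseteq\{-,+\}^m$ if every vector of $\Sigma$ records, for some point of the plane, the sides of the $m$ lines on which the point lies. The \emph{span} of an arrangement is the largest distance between two of its intersection points, divided by the smallest distance between two distinct ones.

\begin{theorem}[\cite{MM13}]\label{span-thm}
For every $k\geq1$ there is a set $\Sigma\subseteq\{-,+\}^m$ with $m=O(k)$ and $|\Sigma|=O(k)$ such that some arrangement of oriented lines realizes $\Sigma$, and every arrangement that realizes $\Sigma$ has span at least $2^{2^k}$.
\end{theorem}

\begin{theorem}[\cite{BPR96}]\label{bpr-thm}
Consider a finite system of strict polynomial inequalities in $k$ variables, of degree at most $d\geq2$, whose coefficients are integers with at most $\tau$ bits. If it has a real solution, then it has a rational solution whose numerators and denominators have $\tau d^{O(k)}$ bits.
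\end{theorem}

\begin{theorem}\label{size-thm}
We have $f(n)=2^{2^{\Theta(n)}}$. The lower bound is attained by split graphs.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Take the set $\Sigma$ of Theorem~\ref{span-thm} and an arrangement that realizes it, rotated so that no line is vertical. Choose one point for every vector of $\Sigma$, and let the matrix $M$ record which points lie above which lines. Then $M$ is realizable. Moreover, any lines that realize $M$ also realize $\Sigma$ when they are suitably oriented, and so they have span at least $2^{2^k}$. By Lemma~\ref{complete-lem}, $G(M)$ is a split multitolerance graph with $O(k)$ vertices.

Suppose that $G(M)$ has a multitolerance representation with integers of absolute value at most $N$, where $N\geq1$. By Eq.~(\ref{dictionary-eq}) it has a shadow representation with the same property. Take the block $s$ from Lemma~\ref{sound-lem}, and put
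\[
\psi_i(x,y)=(N+1)\bigl(2\varphi_{v_i^s}(x,y)+1\bigr)+y,\qquad i\in[m].
\]
At each point $p_{u_j^s}$, the value of $\varphi_{v_i^s}$ is an integer and $|y|\leq N$. So by Eq.~(\ref{halfplane-eq}), $\psi_i$ is positive there if $M_{ij}=1$ and negative otherwise. The coefficient of $y$ in $\psi_i$ is positive. Hence the lines $\psi_i=0$ realize $M$.

The coefficients of these lines are integers of absolute value at most $C=O(N^3)$. By Cramer's rule, each coordinate of an intersection point is a fraction whose numerator and denominator have absolute value at most $2C^2$. So two distinct intersection points have distance at least $1/(4C^4)$ and at most $6C^2$. Therefore $2^{2^k}\leq24C^6=O(N^{18})$. Adding isolated vertices preserves both split graphs and multitolerance graphs. Hence $f(n)\geq2^{2^{\Omega(n)}}$ for all sufficiently large $n$.

\emph{Upper bound.} Take a shadow representation of a graph with $n$ vertices. For all $v\in V_B$, decrease $a_v$ and $c_v$ by a small $\delta>0$. This moves no point $p_u$. Consider $v\in V_B$ and $u\neq v$, and let $p_u=(x,y)$. In terms of the old values, the three quantities $x-a_v$, $y-c_v$, and $\varphi_v(x,y)$ increase by
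\[
\delta,\qquad\delta,\qquad\text{and}\qquad\delta\bigl((x-a_v)+(y-c_v)+\delta\bigr),
\]
respectively. So if $p_u\in S_v$, then all three become positive. If $p_u\notin S_v$, then one of them is negative, and it stays negative when $\delta$ is small enough.

For every such pair $u,v$, we record the three strict inequalities in the first case, and one strict inequality in the second. We also record $a_v<b_v$ and $c_v<d_v$ for all $v\in V_B$. This is a satisfiable system in at most $4n$ variables, of degree at most two and with bounded coefficients. By Lemma~\ref{three-lem}, each of its solutions is a shadow representation of the same graph. Theorem~\ref{bpr-thm} gives a rational solution with $2^{O(n)}$ bits. We scale it by the product of the denominators and translate it by an integer vector into the positive quadrant. Then the proof of Lemma~\ref{equiv-lem} gives an integer multitolerance representation in which every number has $2^{O(n)}$ bits.
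\end{proof}

Rational numbers do not help. Multiplying by the product of all denominators turns a rational representation with $b$ bits in total into an integer one with $O(b)$ bits per number. So rational representations also need $2^{\Omega(n)}$ bits in the worst case.

\section{Concluding Remarks\label{concl-sec}}

We have used the shadow representation to prove that tolerance graphs can have mim-width $\Omega(n)$, and that multitolerance graphs are $\ER$-complete to recognize and may need representations of exponential size. Both effects are caused by the unbounded vertices, since neither occurs for trapezoid graphs.

Theorem~\ref{mim-thm} shows that the polynomial algorithm for dominating set on tolerance graphs~\cite{GM16} cannot be explained by bounded mim-width. It would be interesting to know which locally checkable problems are polynomial on tolerance graphs, and whether a common principle covers them. Theorem~\ref{size-thm} shows that a multitolerance representation can be exponentially larger than its graph. This is a reason to look for algorithms that work on the graph alone. Finally, the graphs in our reduction have large cliques. What is the complexity of recognizing multitolerance graphs of bounded clique number?

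\end{document}
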